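\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\nabla_x\cdot}

\begin{document}

\title[Compressible limit of the Boltzmann action]{Compressible hydrodynamic limit for the large deviation action of the Boltzmann equation}
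\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rare fluctuations of a dilute gas are described at the kinetic level by a Poissonian action. At the fluid level they are expected to be described by the quadratic action of Landau and Lifshitz, and Bouchet asked whether the second description follows from the first. We answer this question for hard spheres in the compressible regime, at the Navier-Stokes order around an arbitrary smooth non-vacuum Euler flow on the three-dimensional torus. The answer is negative. We compute the $\Gamma$-limit of the kinetic action as the Knudsen number tends to zero. Besides the Landau-Lifshitz terms, it contains a nonlocal mechanism: heat can be removed at a point of temperature $\theta$, at the cost $1/\theta$ per unit of energy, and released anywhere else at no cost. The heat is carried by a vanishing fraction of fast particles. We give the exact threshold up to which the Landau-Lifshitz action is correct. Beyond it, that action overestimates the cost by a factor which can be arbitrarily large.
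\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Boltzmann equation describes the most probable evolution of a dilute gas. Other evolutions occur when the numbers of collisions of the various types differ from their expected values. In the compressible scaling, such an evolution is a solution of
\begin{equation}\label{path}
\cT F:=\partial_tF+v\cdot\nabla_xF=\frac1\eps\,\cC J .
\end{equation}
Here $\eps>0$ is the Knudsen number, $F(t,x,v)\ge0$ is the density of particles with velocity $v\in\R^3$ at $(t,x)\in\Omega:=(0,T)\times\TT^3$, and $\TT^3=\R^3/\mathbb Z^3$. The collision flux $J(t,x,v,v_*,\omega)\ge0$ is symmetric in $(v,v_*)$. It measures the rate of the collisions which send $(v,v_*)$ to
\[
v'=v-[(v-v_*)\cdot\omega]\omega,\qquad v_*'=v_*+[(v-v_*)\cdot\omega]\omega,\qquad \omega\in\mathbb S^2 .
\]
We consider hard spheres. With $J'=J(t,x,v',v_*',\omega)$, we set
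\[
\cC J=\int_{\R^3\times\mathbb S^2}(J'-J)\,|(v-v_*)\cdot\omega|\,dv_*d\omega,
\qquad d\beta=|(v-v_*)\cdot\omega|\,dv\,dv_*d\omega .
\]
The Boltzmann equation is the case $J=FF_*$. The cost of any other flux is the action
\begin{equation}\label{action}
\cA_\eps(F,J)=\frac1{2\eps}\int_\Omega\int h(J|FF_*)\,d\beta\,dx\,dt,
\qquad h(a|b)=a\log\frac ab-a+b .
\end{equation}
It represents the exponent in the probability $\exp(-N\cA_\eps)$ of the evolution, for a gas with $N\gg1$ particles per unit volume.

At the fluid level, Landau and Lifshitz \cite{LL} describe fluctuations by adding Gaussian white noise to the viscous stress and to the heat flux in the compressible Navier-Stokes-Fourier system. Let $u$ be the velocity, $\theta$ the temperature, and $\eps\mu(\theta)$, $\eps\kappa(\theta)$ the viscosity and the heat conductivity. In their theory, a viscous stress $\eps\Sigma$ and a heat flux $\eps j$ have the cost $\eps\,\cN(\Sigma,j)$, where
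\begin{equation}\label{LL}
\cN(\Sigma,j)=\int_\Omega\Big\{\frac{|\Sigma+\mu D(u)|^2}{8\mu\theta}+\frac{|j+\kappa\nabla_x\theta|^2}{4\kappa\theta^2}\Big\}dx\,dt
\end{equation}
and $D(u)=\nabla_xu+(\nabla_xu)^{T}-\frac23(\dv u)\,\mathrm{Id}$. Quadratic actions of this type are also the basis of macroscopic fluctuation theory \cite{MFT}. Bouchet \cite[Section 4.3.2]{Bouchet} asked whether fluctuating hydrodynamics and its large deviations can be deduced by coarse-graining the kinetic action. We settle the large deviation part of this question in the compressible regime, for evolutions within $O(\eps)$ of a smooth Euler flow.

The action \eqref{action} has been derived for several models. It goes back to L\'eonard \cite{Leonard} for spatially homogeneous jump processes and to Rezakhanlou \cite{Reza} for a one-dimensional stochastic gas. Bouchet \cite{Bouchet} obtained it from the molecular chaos hypothesis. Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS} derived it from deterministic hard spheres, for short times and a class of regular paths. See also Wu \cite{Wu} for a coarse-grained Poissonian model, and \cite{BBBC,H1} for the formulation in terms of fluxes.

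Much less is known about its fluid limit. For paths of zero action, the compressible Euler limit is due to Nishida \cite{Nishida} and Caflisch \cite{Caflisch}. Gaussian fluctuations of hard spheres at equilibrium converge to the fluctuating Stokes-Fourier equations \cite{BGSS2}. At the level of large deviations, Quastel-Yau \cite{QY} obtained a quadratic action for the incompressible limit of a lattice gas, and Gess-Heydecker-Wu \cite{GHW} related it to the incompressible Landau-Lifshitz equations. The passage from a kinetic action to a fluid one was studied for simplified one-dimensional models by Feng-Mikami-Zimmer \cite{FMZ} and, formally, by Barr\'e-Feliachi \cite{BF}. We know of no earlier rigorous result on the compressible limit of \eqref{action}.

The closest earlier results concern concentration of energy. Heydecker \cite{H1} and Basile-Benedetto-Bertini-Caglioti \cite{BBBC} showed that in homogeneous Kac-type models a few particles can hold a macroscopic energy at finite cost. Heydecker \cite{H2} found pathological paths of finite cost for the Kipnis-Marchioro-Presutti model in dimension at least two. The mechanism studied here is different. Our paths conserve energy locally, and their fast particles hold only an energy $o(\eps)$. These particles matter because of the energy that they transport.

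In this paper we determine the $\Gamma$-limit of $\eps^{-1}\cA_\eps$ around any smooth Euler flow without vacuum. No smallness is assumed. In the limit, the energy equation acquires a source $m$ with zero spatial mean, and the cost of the fluid fields is the minimum of
\[
\cN(\Sigma,j)+\int_\Omega\frac{dm_-}{\theta}
\]
over all $(\Sigma,j,m)$ which produce them. Here $m_-$ is the negative part of the measure $m$. The Landau-Lifshitz theory corresponds to the constraint $m=0$, and we characterize when this constraint can be imposed without raising the minimum.

Section \ref{sec2} recalls the macro-micro decomposition. The main results and the ideas of their proofs are in Section \ref{sec3}. Section \ref{sec4} contains preliminary lemmas. The estimates for the lower bound are derived in Section \ref{sec5}, and the paths which attain it are constructed in Section \ref{sec6}. The theorems are proved in Section \ref{sec7}.

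\medskip
\noindent{\it Notations.} We write $\varphi_*,\varphi',\varphi_*'$ for the values of $\varphi$ at $v_*,v',v_*'$, and
$\Delta\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*$. The symbol $\Delta$ never denotes the Laplacian. We set $\la v\ra=(1+|v|^2)^{1/2}$, $a_\pm=\max(\pm a,0)$, and $\xi(v)=(1,v,|v|^2/2)$. The measure $dx\,dt$ is often omitted. The letters $c,C$ denote positive constants independent of $\eps$. The measure $d\beta$ is invariant under $(v,v_*)\mapsto(v_*,v)$ and $(v,v_*)\mapsto(v',v_*')$, so that for symmetric $J$
\begin{equation}\label{weak}
\int\varphi\,\cC J\,dv=\frac12\int J\,\Delta\varphi\,d\beta,\qquad \cC(J')=-\cC J .
\end{equation}

\section{Macro-micro decomposition}\label{sec2}

Throughout the paper $(\rho,u,\theta)\in C^\infty([0,T]\times\TT^3)$, with $\rho,\theta>0$, is a fixed solution of the compressible Euler system
\begin{equation}\label{euler}
\partial_t\int\xi M\,dv+\dv\int v\otimes\xi\,M\,dv=0,\qquad
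M=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2\theta}\Big).
\end{equation}
Constants may depend on this solution. We use the macro-micro decomposition with respect to a local Maxwellian, due to Liu-Yang-Yu \cite{LYY}. As in Liu-Yang-Yu-Zhao \cite{LYYZ} and Duan-Yang-Yu \cite{DYY}, we subtract from the microscopic part a correction expressed by the Burnett functions.

For fixed $(t,x)$, put
\[
\la g,\varphi\ra=\int g\varphi M\,dv,\qquad |g|_\nu^2=\int\la v\ra g^2M\,dv .
\]
Let $P_0$ be the orthogonal projection onto the span of the components of $\xi$, and let $g^\perp=g-P_0g$. The linearized collision operator and its Dirichlet form are
\[
Lg=-\int\Delta g\,M_*\,|(v-v_*)\cdot\omega|\,dv_*d\omega,\qquad
|g|_L^2:=\la g,Lg\ra=\frac14\int(\Delta g)^2MM_*\,d\beta .
\]
We use the classical estimate for hard spheres (see \cite[Chapter 7]{CIP})
\begin{equation}\label{gap}
c|g^\perp|_\nu^2\le|g|_L^2\le C|g^\perp|_\nu^2 .
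\end{equation}
By translation and scaling in $v$, its constants are uniform in $(t,x)$. If $P_0\sigma=0$ and $\int\la v\ra^{-1}\sigma^2M\,dv<\infty$, the Lax-Milgram lemma gives a unique $\varphi=L^{-1}\sigma$ with $P_0\varphi=0$ and $|\varphi|_\nu<\infty$. Since $(\Delta\varphi)'=-\Delta\varphi$, we have
\begin{equation}\label{rightinv}
\cC\big(\tfrac12MM_*\Delta\varphi\big)=ML\varphi .
\end{equation}

Define
\[
A=(v-u)\otimes(v-u)-\tfrac13|v-u|^2\,\mathrm{Id},\qquad B=\tfrac12\big(|v-u|^2-5\theta\big)(v-u),
\]
and $\hat A=L^{-1}A$, $\hat B=L^{-1}B$. By isotropy (cf.\ \cite[Lemma 2.1]{DYY}),
\begin{equation}\label{burnett}
\begin{gathered}
\la\hat A_{ij},A_{kl}\ra=\mu\theta\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\\
\la\hat B_i,B_j\ra=\kappa\theta^2\delta_{ij},\qquad\la\hat A_{ij},B_k\ra=0 .
\end{gathered}
\end{equation}
These formulas define the positive coefficients $\mu(\theta)$ and $\kappa(\theta)$ in \eqref{LL}. The Euler system gives
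\begin{equation}\label{Z}
Z:=\cT\log M=\frac{A:\nabla_xu}{\theta}+\frac{B\cdot\nabla_x\theta}{\theta^2},\qquad P_0Z=0 .
\end{equation}
We write $\hat Z=L^{-1}Z$, so that $-\eps M\hat Z$ is the Chapman-Enskog correction. We set
\begin{equation}\label{Qpm}
\cQ^\pm(g)=\frac14\big|g^\perp\pm\hat Z\big|_L^2,\qquad\text{so that}\qquad \cQ^+(g)-\cQ^-(g)=\la Z,g\ra .
\end{equation}

To a function $g$ we associate the conserved fields, the stress and the heat flux
\[
W=\la\xi,g\ra\in\R^5,\qquad\Sigma=\la A,g\ra,\qquad j=\la B,g\ra .
\]
The vector $W$ determines $P_0g$, and $\mathbf E W:=\la v\otimes\xi,P_0g\ra$ is the Euler flux linearized at $(\rho,u,\theta)$. Expanding $v=u+(v-u)$, we find
\begin{equation}\label{flux}
\la v\otimes\xi,g\ra=\mathbf EW+(0,\Sigma,\Sigma u+j).
\end{equation}

\begin{lemma}\label{lem2.1}
Fix $(t,x)$, $W\in\R^5$, a symmetric traceless matrix $\Sigma$, and $j\in\R^3$. The minimum of $\cQ^+(g)$ over all $g$ with these moments is the integrand of \eqref{LL}. It is attained when $g^\perp=k_0-\hat Z$, where
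\[
k_0=\frac{\hat A:(\Sigma+\mu D(u))}{2\mu\theta}+\frac{\hat B\cdot(j+\kappa\nabla_x\theta)}{\kappa\theta^2}.
\]
\end{lemma}

\begin{proof}
Let $k=g^\perp+\hat Z$. By \eqref{burnett} and \eqref{Z}, the constraints on $k$ are $\la A,k\ra=\Sigma+\mu D(u)$ and $\la B,k\ra=j+\kappa\nabla_x\theta$. They are satisfied by $k_0$. Hence $\la k-k_0,Lk_0\ra=0$ and $|k|_L^2=|k_0|_L^2+|k-k_0|_L^2$. The value of $|k_0|_L^2$ follows from \eqref{burnett}.
\end{proof}

\section{Main results}\label{sec3}

\subsection{Admissible paths}
We work in the space $X=L^2(\Omega;Y)$, where
\[
|f|_Y=\int\la v\ra^2|f|\,dv+\Big(\int f^2\,dv\Big)^{1/2}.
\]
This norm controls the energy but not the energy flux. For a pair $(F,J)$ we define the forward and backward cost densities
\begin{equation}\label{epm}
e^+=\fh(J|FF_*),\qquad e^-=\fh(J'|FF_*),\qquad\text{where}\quad \fh(J|P)=\frac1{2\eps^2}\int h(J|P)\,d\beta .
\end{equation}
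Thus $\eps^{-1}\cA_\eps=\int_\Omega e^+$, and $e^-$ is the cost density of the time-reversed path.

\begin{definition}\label{def3.1}
Let $0\le F\in X$, and let $0\le J\in L^1(dt\,dx\,d\beta)$ be symmetric in $(v,v_*)$. The pair $(F,J)$ is an \emph{admissible path} if the following hold in the sense of distributions:
\begin{enumerate}
\item[(a)] equation \eqref{path};
\item[(b)] the local conservation laws of mass and momentum, and the conservation of the total energy;
\item[(c)] $e^\pm\in L^1_{\rm loc}(\Omega)$, and
\begin{equation}\label{second}
\partial_t\int F\log F\,dv+\dv\int vF\log F\,dv\le\eps(e^+-e^-).
\end{equation}
\end{enumerate}
\end{definition}

The integrals in \eqref{second} are well defined by Lemma \ref{lem4.1} below. For regular, rapidly decaying paths, (b) and (c) follow from (a), with equality in \eqref{second}; see the proof of Lemma \ref{lem6.3}. For $J=FF_*$, \eqref{second} is the local $H$-theorem.

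We say that a family $F_\eps=M+\eps f_\eps$ is in the \emph{Chapman-Enskog regime} if
\begin{equation}\label{CE}
\sup_\eps\|f_\eps\|_X<\infty,\qquad
\lim_{R\to\infty}\limsup_{\eps\to0}\int_\Omega\int_{|v|>R}\la v\ra^2|f_\eps|\,dv=0 .
\end{equation}
The gas is then within $O(\eps)$ of local equilibrium, and no energy of order $\eps$ is stored at infinite velocities. Every sequence $f_\eps$ which converges in $X$ satisfies \eqref{CE}.

\subsection{Limit functionals}
Let $\cH$ be the Hilbert space of functions $g(t,x,v)$ with $\int_\Omega|g|_\nu^2<\infty$. Note that $\|Mg\|_X\le C\|g\|_\cH$. Let $\mathcal M_0$ be the set of finite signed measures $m$ on $\Omega$ such that $\int\chi(t)\,dm=0$ for every $\chi\in C_c(0,T)$. If $f=Mg$ with $g\in\cH$, and if
\begin{equation}\label{cons}
\partial_t\int\xi f\,dv+\dv\int v\otimes\xi\,f\,dv=(0,0,m)\qquad\text{for some }m\in\mathcal M_0,
\end{equation}
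we define
\begin{equation}\label{I}
\cI(f)=\int_\Omega\cQ^+(g)+\int_\Omega\frac{dm_-}\theta .
\end{equation}
Otherwise we set $\cI(f)=+\infty$. By \eqref{flux}, equation \eqref{cons} reads
\begin{equation}\label{macro}
\partial_tW+\dv(\mathbf EW)+\dv(0,\Sigma,\Sigma u+j)=(0,0,m).
\end{equation}
For $W\in L^2(\Omega;\R^5)$ we define
\begin{align}
\cS(W)&=\inf\Big\{\cN(\Sigma,j)+\int_\Omega\frac{dm_-}\theta\ :\ \eqref{macro}\text{ holds with }m\in\mathcal M_0\Big\},\label{S}\\
\cS_{LL}(W)&=\inf\big\{\cN(\Sigma,j)\ :\ \eqref{macro}\text{ holds with }m=0\big\}.\label{SLL}
\end{align}
In both cases $\Sigma,j\in L^2(\Omega)$, and $\Sigma$ is symmetric and traceless. To leading order, $\eps\cS_{LL}(W)$ is the cost that the Landau-Lifshitz theory assigns to a deviation $\eps W$ of the conserved fields from the Euler flow.

\subsection{Main theorems}

\begin{theorem}\label{thm1}
Let $(\rho,u,\theta)$ be any smooth solution of \eqref{euler} on $[0,T]\times\TT^3$ with $\rho,\theta>0$.
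\begin{enumerate}
\item[(i)] Let $(M+\eps f_\eps,J_\eps)$ be admissible paths which satisfy \eqref{CE}, and let $f_\eps\to f$ in distributions. Then
\[
\liminf_{\eps\to0}\eps^{-1}\cA_\eps(M+\eps f_\eps,J_\eps)\ge\cI(f).
\]
\item[(ii)] For every $f$ with $\cI(f)<\infty$, there are admissible paths $(M+\eps f_\eps,J_\eps)$ with $f_\eps\to f$ in $X$ and
\[
\lim_{\eps\to0}\eps^{-1}\cA_\eps(M+\eps f_\eps,J_\eps)=\cI(f).
\]
Their densities are positive, bounded and smooth in $(t,x)$. They satisfy all five local conservation laws, and \eqref{second} holds with equality.
\end{enumerate}
\end{theorem}

In particular, $\eps^{-1}\cA_\eps$, minimized over admissible fluxes, $\Gamma$-converges in $X$ to $\cI$. The next theorem is the coarse-graining to the fluid fields.

\begin{theorem}\label{thm2}
Let $W\in L^2(\Omega;\R^5)$. Every family of admissible paths which satisfies \eqref{CE} and $\int\xi f_\eps\,dv\to W$ in distributions has
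\[
\liminf_{\eps\to0}\eps^{-1}\cA_\eps\ge\cS(W).
\]
If $\cS(W)<\infty$, there are admissible paths for which $f_\eps$ converges in $X$, $\int\xi f_\eps\,dv\to W$ in $L^2(\Omega)$, and $\eps^{-1}\cA_\eps\to\cS(W)$.
\end{theorem}

It remains to compare $\cS$ with $\cS_{LL}$. The optimal fluctuations of the Landau-Lifshitz theory are parametrized by multipliers $\psi$ and $\lambda$, conjugate to the momentum and the energy. Given $(\psi,\lambda)\in C^\infty([0,T]\times\TT^3;\R^3\times\R)$, let $\Pi$ be the symmetric traceless part of $\nabla_x\psi+u\otimes\nabla_x\lambda$, and put
\begin{equation}\label{optimal}
\Sigma=-\mu D(u)+4\mu\theta\,\Pi,\qquad j=-\kappa\nabla_x\theta+2\kappa\theta^2\nabla_x\lambda .
\end{equation}

\begin{theorem}\label{thm3}
The following statements hold around every Euler flow as above.
\begin{enumerate}
\item[(i)] Let $W$ solve \eqref{macro} with \eqref{optimal} and $m=0$. Then $\cS_{LL}(W)=\cN(\Sigma,j)$. Moreover, $\cS(W)=\cS_{LL}(W)$ if and only if
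\begin{equation}\label{threshold}
\lambda(t,y)-\lambda(t,x)\le\frac1{\theta(t,x)}\qquad\text{for all }t\in[0,T],\ x,y\in\TT^3 .
\end{equation}
If \eqref{threshold} fails, then $\cS(W)<\cS_{LL}(W)$.
\item[(ii)] There are smooth fields $W_\Lambda$, $\Lambda>0$, such that $\cS_{LL}(W_\Lambda)=c\Lambda^2$ with $0<c<\infty$, while $\cS(W_\Lambda)\le C\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $(\rho,u,\theta)=(1,0,1)$. Consider the spontaneous growth, at constant pressure, of a temperature perturbation $\eps\Lambda t\cos2\pi x_1$. This is the field
\[
W=\Big(-\Lambda t\cos2\pi x_1,\ \frac{\Lambda}{2\pi}\sin(2\pi x_1)\,e_1,\ 0\Big).
\]
It corresponds to $\psi=0$ and $\lambda=5\Lambda\cos(2\pi x_1)/(16\pi^2\kappa)$. The Landau-Lifshitz cost is $25\Lambda^2T/(128\pi^2\kappa)$, and it is correct exactly when $\Lambda\le8\pi^2\kappa/5$. For every $\Lambda>0$, the choice $\Sigma=0$, $j=0$, $m=\frac52\Lambda\cos2\pi x_1$ gives $\cS(W)\le5\Lambda T/(2\pi)$.
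\end{remark}

\begin{remark}
We have $\cI(f)=0$ exactly when $g^\perp=-\hat Z$ and $m=0$. In that case $\Sigma$ and $j$ obey the laws of Newton and Fourier. The new mechanism therefore does not change the deterministic Navier-Stokes correction. By \eqref{threshold}, it does not affect fluctuations with small multipliers either.
\end{remark}

\begin{remark}
The theorems concern the functional \eqref{action}, that is, the limit $N\to\infty$ is taken before $\eps\to0$, as in Bouchet's question. We do not prove a large deviation principle for a particle system. Condition \eqref{CE} is a hypothesis of the lower bounds only. The failure of the Landau-Lifshitz action rests on the paths of Theorem \ref{thm1}(ii). It also holds for the dual form of the action used in \cite{BGSS,Bouchet},
\[
\sup_\varphi\int_\Omega\Big\{\int\varphi\,\cT F\,dv-\frac1{2\eps}\int FF_*(e^{\Delta\varphi}-1)\,d\beta\Big\},
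\]
since this is at most $\cA_\eps(F,J)$ by \eqref{weak} and \eqref{h1} below.
\end{remark}

\subsection{Key points of the proof}
The energy flux is cubic in $v$, while the collision frequency of hard spheres is only linear. A population with speed $V$ and density $\eps V^{-3}$ can carry a heat flux of order $\eps$. The action needed to keep it from colliding is of order $V^{-2}$, which is $o(\eps)$ for $V=1/\eps$. Transport of heat is therefore free, and only the exchange of energy between the fast population and the bulk has a price.

We realize this exchange by an explicit cascade of collisions between the speeds $R$ and $V$. Its collision rate is proportional to the inverse square of the energy, as for recoil cascades in solids \cite{Sigmund}. It uses $O(R^{-2})$ collisions per unit of energy. When it runs towards low speeds, each collision has a bounded cost, so the total cost vanishes as $R\to\infty$. When it runs towards high speeds, we estimate the time-reversed path and add the entropy production. This use of reversibility is classical in fluctuation theory \cite{MFT,Bouchet}. Here it gives the exact constant $1/\theta$.

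For the lower bound we cannot pass to the limit in the energy equation, since the energy flux is not controlled. We use the entropy inequality \eqref{second} in its place, because fast particles carry energy but almost no entropy. The limit of \eqref{second} bounds $-m/\theta$ by the excess of the forward cost over its quadratic part. To pass to the limit in the entropy flux, we use the fluctuation of $\sqrt F$ and a coercivity argument of Golse and Saint-Raymond \cite{GSR}, applied around the local Maxwellian $M$.

\section{Preliminaries}\label{sec4}

We use the following elementary properties of $h$, with $h(0|b)=b$ and $h(a|0)=+\infty$ for $a>0$:
\begin{gather}
h(a|b)\ge az-b(e^z-1)\quad(z\in\R),\label{h1}\\
(\sqrt a-\sqrt b)^2\le h(a|b)\le\frac{(a-b)^2}b,\qquad h(a|b)\le a\log_+\frac ab+b,\label{h2}\\
h(a_1+a_2|b_1+b_2)\le h(a_1|b_1)+h(a_2|b_2).\label{h3}
\end{gather}
The last one holds because $h$ is convex and homogeneous of degree one.

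\subsection{Estimates on the entropy}

\begin{lemma}\label{lem4.1}
Fix $(t,x)$ and $0<\eps\le1/2$. Let $F=M+\eps f\ge0$ with $f\in Y$, and define $g$ by $\sqrt F=\sqrt M(1+\eps g/2)$. Then
\begin{gather}
f=Mg+\frac\eps4Mg^2,\qquad M|g|\le2|f|,\qquad\eps|g|_\nu^2\le4|f|_Y,\label{4a}\\
\int|F\log F-M\log M|\,dv\le C\eps(1+|f|_Y^2).\label{4b}
\end{gather}
For every $R\ge1$,
\begin{multline}\label{4c}
\frac1\eps\int\la v\ra\big|F\log F-M\log M-\eps Mg(1+\log M)\big|\,dv\\
\le C\eps(R+|\log\eps|)|g|_\nu^2+C\int_{|v|>R}\la v\ra^2|f|\,dv+C\sqrt\eps\,(1+|f|_Y^2).
\end{multline}
Finally, for any flux $J$, with $e^\pm$ as in \eqref{epm},
\begin{equation}\label{4d}
|g|_\nu^2\le C\big(e^++e^-+|f|_Y^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $y=(\sqrt F-\sqrt M)^2=\eps^2Mg^2/4$ and $K=\max(F,M)$. The inequalities $y\le|F-M|$ and $|\sqrt z-1|\le|z-1|$ give \eqref{4a}.

For $a,b\ge0$ and $0<\tau<1$, the number $(1-\tau)a+\tau b$ lies between $\min(\tau,1-\tau)\max(a,b)$ and $\max(a,b)$. Apply Taylor's formula with integral remainder to $s\log s$ between $M$ and $F$, and to $s^2\log s^2$ between $\sqrt M$ and $\sqrt F$. We obtain
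\begin{align*}
|F\log F-M\log M|&\le C|F-M|(1+|\log K|),\\
|F\log F-M\log M-\eps Mg(1+\log M)|&\le Cy(1+|\log K|).
\end{align*}
Since $M\le K\le C+|F-M|$, we have $|\log K|\le C\la v\ra^2+|F-M|$. This proves \eqref{4b}.

Let $C_0=2+2\sup M$. On $\{K>C_0\}$ we have $K=F\le2|F-M|$, so $y(1+\log K)\le C|F-M|^{3/2}$. By the Cauchy-Schwarz inequality,
\[
\frac1\eps\int\la v\ra|F-M|^{3/2}dv\le\sqrt\eps\,\Big(\int\la v\ra^2|f|\,dv\Big)^{1/2}\Big(\int f^2dv\Big)^{1/2}\le\sqrt\eps\,|f|_Y^{3/2}.
\]
On $\{K\le C_0\}$ we have $|\log K|\le C+\log_+(1/y)$, because $y\le K$. We use $y\log_+(1/y)\le y\log(1/z)+z$ with $z=\eps^2e^{-\la v\ra}$, and get
\[
\la v\ra y(1+|\log K|)\le C|\log\eps|\la v\ra y+\la v\ra^2y+\eps^2\la v\ra e^{-\la v\ra}.
\]
The middle term is at most $2R\la v\ra y$ for $|v|\le R$, and at most $\eps\la v\ra^2|f|$ for $|v|>R$. As $\int\la v\ra y\,dv=\eps^2|g|_\nu^2/4$, estimate \eqref{4c} follows.

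By \eqref{h2}, the function $\sqrt J$ is within $\eps\sqrt{2e^+}$ of $\sqrt{FF_*}$ and within $\eps\sqrt{2e^-}$ of $\sqrt{F'F_*'}$ in $L^2(d\beta)$. Moreover,
\[
\sqrt{F'F_*'}-\sqrt{FF_*}=\sqrt{MM_*}\,\Big\{\frac\eps2\Delta g+\frac{\eps^2}4(g'g_*'-gg_*)\Big\},
\]
and $\int(gg_*)^2MM_*d\beta\le C|g|_\nu^4$. Hence $|g|_L\le C(e^++e^-)^{1/2}+C\eps|g|_\nu^2$. By \eqref{4a}, both $\eps|g|_\nu^2$ and $|P_0g|_\nu$ are at most $C|f|_Y$. Now \eqref{4d} follows from \eqref{gap}.
\end{proof}

\subsection{An exact energy cascade}
Fix an even function $0\le\zeta\in C_c^\infty(\{|v|<1\})$ with integral one. For $r>0$ let
\begin{equation}\label{dr}
d_r=\zeta*\Big(\frac{2}{\pi r^4|w|}\mathbf 1_{|w|<r}-\frac4{r^2}\,\delta_0\Big).
\end{equation}
The first term in the parentheses has mass $4/r^2$, zero momentum and energy $1$. Therefore $d_r$ is smooth, it is supported in $\{|v|\le r+1\}$, and
\begin{equation}\label{drmom}
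\int\xi\,d_r\,dv=(0,0,1),\qquad\|d_r\|_{L^2}\le Cr^{-2}\quad(r\ge1).
\end{equation}

\begin{lemma}\label{lem4.2}
For $0<R<V$ define
\[
\gamma(v,v_*)=\frac{\zeta(v_*)}{\pi^2|v-v_*|^6}\,\mathbf 1_{R<|v-v_*|<V},\qquad\Gamma(v,v_*)=\gamma(v,v_*)+\gamma(v_*,v).
\]
Then $\cC\Gamma=d_R-d_V$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $\int\varphi\,\cC\Gamma\,dv=\int\gamma\,\Delta\varphi\,d\beta$. Put $w=v-v_*$, $w_2=(w\cdot\omega)\omega$ and $w_1=w-w_2$. The velocities $v',v_*',v,v_*$ are then obtained by adding $v_*$ to $w_1,w_2,w,0$. Hence $\cC\Gamma=\zeta*\varpi$, where $\varpi$ is the rotation invariant measure
\[
\int\varphi\,d\varpi=\int_{R<|w|<V}\int_{\mathbb S^2}\big[\varphi(w_1)+\varphi(w_2)-\varphi(w)-\varphi(0)\big]\frac{|w\cdot\omega|}{\pi^2|w|^6}\,d\omega\,dw .
\]
It suffices to find the image of $\varpi$ under $w\mapsto E=|w|^2/2$. Put $E_r=r^2/2$.

The measure $|w\cdot\omega|\,d\omega$ has mass $2\pi|w|$. After normalization, it makes $s=|w_2|^2/|w|^2$ uniform on $[0,1]$, and $|w_1|^2=(1-s)|w|^2$. The incoming energy thus has the distribution $8|w|^{-3}d|w|=2E^{-2}dE$ on $(E_R,E_V)$. The two outgoing energies together have the density
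\[
2\int_{\max(E,E_R)}^{E_V}\frac2{\tilde E^2}\,\frac{d\tilde E}{\tilde E}=\frac2{\max(E,E_R)^2}-\frac2{E_V^2},\qquad0<E<E_V .
\]
The image of $\varpi$ is therefore
\[
\Big(\frac2{E_R^2}\mathbf 1_{E<E_R}\,dE-\frac2{E_R}\delta_0\Big)-\Big(\frac2{E_V^2}\mathbf 1_{E<E_V}\,dE-\frac2{E_V}\delta_0\Big).
\]
Since $dE$ is the image of $dw/(4\pi|w|)$, these two terms are the images of the measures in \eqref{dr} with $r=R$ and $r=V$.
\end{proof}

\subsection{Approximation by regular profiles}
We call $f$ \emph{regular} if $f\in C^\infty([0,T]\times\TT^3\times\R^3)$, $f$ has compact support in $v$, and $f$ satisfies \eqref{cons}. In this case $m$ is a smooth function with zero spatial mean.

\begin{lemma}\label{lem4.3}
If $\cI(f)<\infty$, there are regular $f_n$ such that $f_n\to f$ in $X$ and $\limsup_n\cI(f_n)\le\cI(f)$.
\end{lemma}

\begin{proof}
Equation \eqref{cons} involves only the moments $p_\alpha=\int v^\alpha f\,dv\in L^2(\Omega)$ with $|\alpha|\le3$. Let $\eta_\delta\ge0$ be a mollifier in $(t,x)$ supported in the ball of radius $\delta/2$. Put $a=1-2\delta/T$ and
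\[
p^\delta_\alpha(t,x)=a^{|\alpha|}(p_\alpha*\eta_\delta)(\delta+at,x),\qquad m^\delta(t,x)=a^3(m*\eta_\delta)(\delta+at,x).
\]
These functions are smooth on $[0,T]\times\TT^3$. Thanks to the factors $a^{|\alpha|}$, they satisfy \eqref{cons} with the source $m^\delta\in\mathcal M_0$. As $\delta\to0$, we have $p_\alpha^\delta\to p_\alpha$ in $L^2$. Since $(m*\eta_\delta)_-\le m_-*\eta_\delta$ and $1/\theta$ is uniformly continuous,
\[
\limsup_{\delta\to0}\int_\Omega\frac{m^\delta_-}\theta\le\int_\Omega\frac{dm_-}\theta .
\]
Choose $\phi_\alpha\in C_c^\infty(\R^3)$ with $\int v^{\alpha'}\phi_\alpha\,dv=\delta_{\alpha\alpha'}$ for $|\alpha|,|\alpha'|\le3$. Choose also $g_n\in C_c^\infty(\Omega\times\R^3)$ with $g_n\to g=f/M$ in $\cH$. For large $n$ set
\[
f_n=Mg_n+\sum_{|\alpha|\le3}\Big(p_\alpha^{1/n}-\int v^\alpha Mg_n\,dv\Big)\phi_\alpha .
\]
Then $f_n$ has the moments $p_\alpha^{1/n}$, so it is regular with source $m^{1/n}$. The coefficients of the $\phi_\alpha$ tend to zero in $L^2(\Omega)$. Hence $f_n/M\to g$ in $\cH$, which gives $f_n\to f$ in $X$ and the convergence of $\int_\Omega\cQ^+$.
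\end{proof}

\section{A priori estimates}\label{sec5}

In this section $(F_\eps,J_\eps)$, with $F_\eps=M+\eps f_\eps$, is a sequence of admissible paths. We assume \eqref{CE}, that $f_\eps\to f$ in distributions, and that
\begin{equation}\label{apriori}
\sup_\eps\int_\Omega e_\eps^+<\infty .
\end{equation}
By \eqref{CE}, $f_\eps\to f$ weakly in $L^2(\Omega\times\R^3)$ and $f\in X$. Using the second condition in \eqref{CE}, we also have
\begin{equation}\label{weakconv}
\int_\Omega\int f_\eps\varphi\,dv\to\int_\Omega\int f\varphi\,dv\qquad\text{whenever }|\varphi(t,x,v)|\le C\la v\ra^2 .
\end{equation}
We put $g=f/M$ and define $g_\eps$ by $\sqrt{F_\eps}=\sqrt M(1+\eps g_\eps/2)$. Since $\log M$ is a collision invariant, \eqref{Z} gives $\int(1+\log M)\cT M\,dv=0$. Thus \eqref{second} can be written as
\begin{equation}\label{second2}
\partial_t\int H_\eps\,dv+\dv\int vH_\eps\,dv\le e_\eps^+-e_\eps^-,\qquad H_\eps=\frac{F_\eps\log F_\eps-M\log M}\eps .
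\end{equation}

\begin{lemma}\label{lem5.1}
For every compact interval $I\subset(0,T)$,
\[
\sup_\eps\int_{I\times\TT^3}\big(e_\eps^-+|g_\eps|_\nu^2\big)<\infty,
\]
and $\mathbf 1_Ig_\eps\to\mathbf 1_Ig$ weakly in $\cH$.
\end{lemma}

\begin{proof}
Test \eqref{second2} with a function $0\le\chi(t)\in C_c^\infty(0,T)$ equal to one on $I$. The flux term vanishes, and the bound on $e_\eps^-$ follows from \eqref{4b}, \eqref{CE} and \eqref{apriori}. The bound on $g_\eps$ then follows from \eqref{4d}. By \eqref{4a}, $f_\eps-Mg_\eps\to0$ in $L^1(I\times\TT^3\times\R^3)$. This identifies the weak limit.
\end{proof}

\begin{lemma}\label{lem5.2}
For every $0\le\chi\in C_c^\infty(\Omega)$ and both signs,
\[
\liminf_{\eps\to0}\int_\Omega\chi e_\eps^\pm\ge\int_\Omega\chi\,\cQ^\pm(g).
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega\times\R^3)$. Apply \eqref{h1} with $z=\eps\Delta\varphi$, and use \eqref{weak} and \eqref{path}. This gives
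\[
\int_\Omega\chi e_\eps^\pm\ge\mp\int_\Omega\int F_\eps\,\cT(\chi\varphi)\,dv-\int_\Omega\frac\chi{2\eps^2}\int F_\eps F_{\eps*}(e^{\eps\Delta\varphi}-1)\,d\beta .
\]
The first term tends to $\pm\int_\Omega\chi\la\varphi,Z\ra$. For the second, note that $\Delta\varphi$ is bounded, $\int MM_*\Delta\varphi\,d\beta=0$, and $\int|f_\eps f_{\eps*}|\,d\beta\le C|f_\eps|_Y^2$. Therefore
\[
\frac1{2\eps^2}\int F_\eps F_{\eps*}(e^{\eps\Delta\varphi}-1)\,d\beta=-\int f_\eps L\varphi\,dv+|\varphi|_L^2+O\big(\eps(1+|f_\eps|_Y^2)\big).
\]
Since $|L\varphi|\le C\la v\ra$, we obtain from \eqref{weakconv}
\[
\liminf_{\eps\to0}\int_\Omega\chi e_\eps^\pm\ge\int_\Omega\chi\big\{\la g^\perp\pm\hat Z,L\varphi\ra-|\varphi|_L^2\big\}.
\]
By Lemma \ref{lem5.1} and \eqref{gap}, the right side is continuous in $\varphi\in\cH$. By density we may take $\varphi=\frac12(g^\perp\pm\hat Z)$ on the support of $\chi$.
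\end{proof}

\begin{lemma}\label{lem5.3}
The equation in \eqref{cons} holds with a distribution $m$ which vanishes on test functions depending on $t$ only. The left side of \eqref{second2} converges in distributions to $\la Z,g\ra-m/\theta$.
\end{lemma}

\begin{proof}
The last component of \eqref{cons} is the definition of $m$. It makes sense by Lemma \ref{lem5.1}. The other components, and the property of $m$, follow from Definition \ref{def3.1}(b), \eqref{euler} and \eqref{weakconv}.

Integrate \eqref{4c} over $I\times\TT^3$, and let first $\eps\to0$ and then $R\to\infty$. By Lemma \ref{lem5.1} and \eqref{CE},
\[
\la v\ra\big\{H_\eps-Mg_\eps(1+\log M)\big\}\to0\qquad\text{in }L^1(I\times\TT^3\times\R^3).
\]
By the weak convergence of $g_\eps$, the left side of \eqref{second2} tends to
\[
\partial_t\int f(1+\log M)\,dv+\dv\int vf(1+\log M)\,dv .
\]
Now $1+\log M$ is a combination of the components of $\xi$ with smooth coefficients, and the coefficient of $|v|^2/2$ is $-1/\theta$. By the product rule, \eqref{cons} and \eqref{Z}, the last expression equals $\la Z,g\ra-m/\theta$.
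\end{proof}

\section{Construction of optimal paths}\label{sec6}

In this section $f=Mg$ is regular, with source $m$. In particular $g$ is bounded. We fix $R\ge2$, set $V=1/\eps$, and take $\eps$ small. Constants may depend on $f$, but not on $R$ or $\eps$. All limits are taken as $\eps\to0$ with $R$ fixed.

\subsection{Definition of the path}
The path has a bulk part, a cascade part and a hot part:
\[
F=F^b+F^c+F^h,\qquad J=J^b+J^c+J^h .
\]

\smallskip
\noindent{\it The bulk.} Let $F^b=M+\eps f$, so that $M/2\le F^b\le2M$. The function $\cT f-md_R-\cC(ff_*)$ is bounded and has compact support in $v$. By \eqref{cons} and \eqref{drmom}, its integral against $\xi$ vanishes. We can thus define
\[
k=g^\perp+\hat Z,\qquad k_1=L^{-1}\Big(\frac{\cT f-md_R-\cC(ff_*)}M\Big),\qquad a_\eps=\frac12\Delta(k+\eps k_1).
\]
Here $k$ and $k_1$ do not depend on $\eps$, and $|k|_\nu$, $|k_1|_\nu$ are bounded on $\Omega$. Set
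\[
\tilde a_\eps=a_\eps+|a_\eps|\mathbf 1_{|a_\eps|>\eps^{-1/2}},\qquad J^b=F^bF^b_*+\eps MM_*\tilde a_\eps .
\]
Since $\tilde a_\eps\ge-\eps^{-1/2}$, we have $J^b\ge0$. Since $a_\eps'=-a_\eps$, the term added to $a_\eps$ does not contribute to $\cC J^b$. Using \eqref{rightinv} and $\cC(F^bF^b_*)=-\eps MLg+\eps^2\cC(ff_*)$, we get
\begin{equation}\label{Jb}
\cC J^b=\eps\,\cT F^b-\eps^2md_R .
\end{equation}

\smallskip
\noindent{\it The cascade.} With $\Gamma$ from Lemma \ref{lem4.2}, set
\[
F^c=\eps^2\la v\ra^{-6}\mathbf 1_{R-1<|v|<V+1},\qquad J^c=\eps^2\big(m_+\Gamma+m_-\Gamma'\big).
\]
The density $F^c$ does not depend on $(t,x)$, so
\begin{equation}\label{Jc}
\cC J^c=\eps^2m(d_R-d_V),\qquad\cT F^c=0 .
\end{equation}

\smallskip
\noindent{\it The hot part.} Since $m$ has zero spatial mean, there is a smooth field $q(t,x)$ with $\dv q=-m$. Let $b(w)=w\,b_0(|w|)$, where $b_0\in C_c^\infty(0,1)$ satisfies $\int|w|^2b_0\,dw=0$ and $\int|w|^4b_0\,dw=6$. Then $b$ is odd, and
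\begin{equation}\label{bmom}
\int w_ib_j\,dw=0,\qquad\int\tfrac12|w|^2w_ib_j\,dw=\delta_{ij}.
\end{equation}
Let $G_V(v)=(2\pi V^2)^{-3/2}e^{-|v|^2/(2V^2)}$. Choose $K\ge1$ such that $|q\cdot b|\le KG_1/2$, and set
\[
F^h=\eps V^{-6}\big(KG_1+q\cdot b\big)(v/V).
\]
Then
\begin{equation}\label{Fh}
c\eps^4G_V\le F^h\le C\eps^4G_V,\qquad\eps^{-1}|\cT F^h|\le CV^{-5}\mathbf 1_{|v|\le V}.
\end{equation}
By \eqref{bmom}, $\eps^{-1}\int\xi\,\cT F^h\,dv=(0,0,\dv q)$. Therefore the function
\[
\sigma=\eps^{-1}\cT F^h+md_V
\]
satisfies $\int\xi\sigma\,dv=0$. It is supported in $\{|v|\le V+1\}$, and $\|\sigma\|_{L^2_v}\le CV^{-2}$ by \eqref{drmom} and \eqref{Fh}. Hence $\int\sigma^2/G_V\,dv\le C/V$.

Let $L_V$ be the linearized operator at the Maxwellian $G_V$, and let $\phi=L_V^{-1}(\sigma/G_V)$. Scaling \eqref{gap} from $G_1$ to $G_V$ gives
\[
cV\int\phi^2G_V\,dv\le\frac14\int(\Delta\phi)^2G_VG_{V*}\,d\beta=\int\phi\,\sigma\,dv .
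\]
Also $\int G_VG_{V*}\,d\beta=CV$. By the Cauchy-Schwarz inequality, we conclude that
\begin{equation}\label{phi}
\int(\Delta\phi)^2G_VG_{V*}\,d\beta\le CV^{-2},\qquad\int|\Delta\phi|\,G_VG_{V*}\,d\beta\le CV^{-1/2}.
\end{equation}
Set $J^h=\eps^2G_VG_{V*}(\Delta\phi)_+$. We have $(\Delta\phi)_+=\frac12\Delta\phi+\frac12|\Delta\phi|$, and the second term does not contribute to $\cC J^h$. So \eqref{rightinv}, applied at $G_V$, gives
\begin{equation}\label{Jh}
\cC J^h=\eps^2\sigma=\eps\,\cT F^h+\eps^2md_V .
\end{equation}

\begin{lemma}\label{lem6.1}
The pair $(F,J)$ solves \eqref{path}. Moreover, $M/2\le F\le C$ and
\[
\sup_{t,x}\Big|\frac{F-M}\eps-f\Big|_Y\le C\eps .
\]
\end{lemma}

\begin{proof}
Add \eqref{Jb}, \eqref{Jc} and \eqref{Jh}. The bounds follow from the definition of $F^c$ and from \eqref{Fh}, which give $|F^c|_Y+|F^h|_Y\le C\eps^2$.
\end{proof}

\subsection{Estimates on the cost}

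\begin{lemma}\label{lem6.2}
There are functions $r_\eps\to0$ in $L^1(\Omega)$ such that
\begin{align*}
e^+&\le\cQ^+(g)+CR^{-2}+r_\eps\qquad\text{on }\{m\ge0\},\\
e^-&\le\cQ^-(g)+CR^{-2}+r_\eps\qquad\text{on }\{m<0\}.
\end{align*}
\end{lemma}

\begin{proof}
Write $FF_*=P^b+P^c+P^h+P^0$, where
\[
P^b=F^bF^b_*,\qquad P^c=F^cF^b_*+F^bF^c_*,\qquad P^h=F^hF^h_*,
\]
and $P^0\ge0$ contains the remaining products. By \eqref{h3},
\[
e^+\le\fh(J^b|P^b)+\fh(J^c|P^c)+\fh(J^h|P^h)+\fh(0|P^0).
\]
The same bound holds for $e^-$ with the three fluxes primed.

\smallskip
\noindent{\it Step 1. Suppressed collisions.} We have $\int\la v\ra F^c\,dv\le C\eps^2R^{-2}$ and $\int\la v\ra F^h\,dv\le C\eps^3$. Every product in $P^0$ other than $F^cF^c_*$ contains a hot factor. Hence $\fh(0|P^0)\le C\eps$.

\smallskip
\noindent{\it Step 2. The bulk.} We work with the finite measure $dt\,dx\,MM_*d\beta$. The ratio $p=P^b/(MM_*)$ satisfies $p\ge1/4$, $p\to1$ and $p'-p=\eps\Delta g+O(\eps^2)$, uniformly. Since $a_\eps\to\frac12\Delta k$ in $L^2$, we also have $\tilde a_\eps\to\frac12\Delta k$ and $\tilde a_\eps'\to-\frac12\Delta k$ in $L^2$. Consequently
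\[
J^b=MM_*(p+\eps z_\eps^+),\qquad(J^b)'=MM_*(p+\eps z_\eps^-),
\]
where $z_\eps^\pm\to z^\pm:=\frac12\Delta(g^\perp\pm\hat Z)$ in $L^2$. The functions $\eps^{-2}h(p+\eps z_\eps^\pm|p)$ tend to $\frac12(z^\pm)^2$ in measure. By \eqref{h2} they are bounded by $4(z_\eps^\pm)^2$, so they converge in $L^1$. Since $\frac14\int(z^\pm)^2MM_*d\beta=\cQ^\pm(g)$, we obtain
\[
\fh(J^b|P^b)\to\cQ^+(g),\qquad\fh((J^b)'|P^b)\to\cQ^-(g)\qquad\text{in }L^1(\Omega).
\]

\smallskip
\noindent{\it Step 3. The hot part.} Both $J^h$ and $(J^h)'$ are bounded by $\eps^2G_VG_{V*}|\Delta\phi|$. By \eqref{Fh}, the logarithm of their ratio to $P^h$ is at most $C\log V+|\Delta\phi|$. Thus \eqref{h2} and \eqref{phi} give
\[
\fh(J^h|P^h)+\fh((J^h)'|P^h)\le C\big(V^{-1/2}\log V+V^{-2}+\eps^5\big)\to0 .
\]

\smallskip
\noindent{\it Step 4. The cascade.} On $\{m\ge0\}$ we have $J^c=\eps^2|m|\Gamma$, and on $\{m<0\}$ we have $(J^c)'=\eps^2|m|\Gamma$. Where $\gamma(v,v_*)\ne0$, we have $|v_*|<1$, $R-1<|v|<V+1$ and $\la v\ra\le2|v-v_*|$. Also $\zeta\le CF^b$. Hence $\eps^2|m|\gamma\le CF^cF^b_*$, and so $\eps^2|m|\Gamma\le CP^c$. By \eqref{h2},
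\[
\fh(\eps^2|m|\Gamma\,|P^c)\le\frac C{\eps^2}\int P^c\,d\beta\le\frac C{\eps^2}\int\la v\ra F^c\,dv\le CR^{-2}.
\]
The four steps together prove the lemma.
\end{proof}

\subsection{Estimates on the entropy production}

\begin{lemma}\label{lem6.3}
The path $(F,J)$ is admissible. It satisfies all five local conservation laws, and \eqref{second} holds with equality. Moreover,
\[
e^+-e^-\to\la Z,g\ra-\frac m\theta\qquad\text{uniformly on }\Omega .
\]
\end{lemma}

\begin{proof}
For fixed $\eps$, the density $F$ is smooth in $(t,x)$, and $F$ and $\nabla_{t,x}F$ have Gaussian decay in $v$. By Lemma \ref{lem6.1}, $|\log F|\le C\la v\ra^2$. By the Cauchy-Schwarz inequality, $\int(\la v\ra^2+\la v_*\ra^2)J\,d\beta$ is bounded on $\Omega$. We may therefore use \eqref{weak} with $\varphi=\xi$ and with $\varphi=1+\log F$. The first choice gives the conservation laws. For the second, note that
\[
h(J|FF_*)-h(J|F'F_*')=J\Delta\log F+FF_*-F'F_*' .
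\]
By Lemma \ref{lem6.2}, one of $e^\pm$ is finite at almost every point. Integrating in $d\beta$, we see that both are finite, and that
\begin{equation}\label{prod}
e^+-e^-=\frac1{2\eps^2}\int J\Delta\log F\,d\beta=\frac1\eps\int\log F\;\cT F\,dv .
\end{equation}
This is \eqref{second} with equality.

We insert $\cT F=MZ+\eps\cT f+\cT F^h$ in \eqref{prod} and treat the three terms separately. All estimates are uniform in $(t,x)$.

Since $P_0Z=0$, the first term equals $\eps^{-1}\int MZ\log(F/M)\,dv$. Put $\ell=\log(1/\eps)$. The region $|v|>\ell$ contributes at most $C\eps^{-1}\int_{|v|>\ell}\la v\ra^5M\,dv$, which tends to zero. On $|v|\le\ell$ we use $|Z|\le C\ell^3$ and
\[
0\le\log\frac FM-\log(1+\eps g)\le\frac{2(F^c+F^h)}M .
\]
Replacing $\log(F/M)$ by $\log(1+\eps g)$ thus makes an error of at most $C\eps\ell^3$. So the first term tends to $\la Z,g\ra$.

On the support of $\cT f$, we have $\log F\to\log M$ uniformly. By \eqref{cons}, the second term tends to $\int\log M\;\cT f\,dv=-m/\theta$.

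On the support of $\cT F^h$, we have $c\eps^7\le F\le C$. By \eqref{Fh}, the third term is $O(V^{-2}\log V)$.

This proves the limit. Together with Lemma \ref{lem6.2}, it shows that $e^\pm\in L^1(\Omega)$. Hence the path is admissible.
\end{proof}

\section{Proofs of the main theorems}\label{sec7}

\noindent{\it Proof of Theorem \ref{thm1}.} (i) We may assume that the lower limit is finite and, after passing to a subsequence, that it is a limit. Then Section \ref{sec5} applies. By \eqref{apriori} and Lemma \ref{lem5.1}, along a further subsequence $e_\eps^\pm\,dx\,dt$ converge vaguely to nonnegative Radon measures $\fe^\pm$ on $\Omega$, and
\[
\fe^+(\Omega)\le\lim\eps^{-1}\cA_\eps .
\]
By Lemma \ref{lem5.2}, $\fe^\pm\ge\cQ^\pm(g)$. In particular $\cQ^+(g)\in L^1(\Omega)$. Since $|P_0g|_\nu\le C|f|_Y$, it follows from \eqref{gap} that $g\in\cH$.

Let $\mathfrak d=\fe^+-\cQ^+(g)$, which is a finite nonnegative measure. We pass to the limit in \eqref{second2} by Lemma \ref{lem5.3}, and use \eqref{Qpm}:
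\[
\la Z,g\ra-\frac m\theta\le\fe^+-\fe^-\le\mathfrak d+\cQ^+(g)-\cQ^-(g)=\mathfrak d+\la Z,g\ra .
\]
Thus $m+\theta\mathfrak d$ is a nonnegative distribution. Hence $m$ is a Radon measure, and $m_-\le\theta\mathfrak d$. Since $m$ vanishes on test functions of $t$ alone, $m_+$ has the same finite mass as $m_-$. Therefore $m\in\mathcal M_0$, and
\[
\cI(f)\le\int_\Omega\cQ^+(g)+\mathfrak d(\Omega)=\fe^+(\Omega).
\]

(ii) Suppose first that $f$ is regular, and take the path of Section \ref{sec6}. On $\{m<0\}$ we write $e^+=e^-+(e^+-e^-)$. Lemmas \ref{lem6.2} and \ref{lem6.3} and \eqref{Qpm} then give, on the whole of $\Omega$,
\[
e^+\le\cQ^+(g)+\frac{m_-}\theta+CR^{-2}+\tilde r_\eps,\qquad\tilde r_\eps\to0\text{ in }L^1(\Omega).
\]
Hence $\limsup_{\eps\to0}\eps^{-1}\cA_\eps\le\cI(f)+CR^{-2}$, while $(F-M)/\eps\to f$ in $X$ by Lemma \ref{lem6.1}.

For general $f$, take $f_n$ from Lemma \ref{lem4.3}. Choose $R_n$ so that the error $CR_n^{-2}$ for $f_n$ is at most $1/n$. Letting $n=n(\eps)\to\infty$ slowly enough, we obtain paths with $f_\eps\to f$ in $X$ and $\limsup\eps^{-1}\cA_\eps\le\cI(f)$. By (i), the actions converge to $\cI(f)$. The remaining properties are in Lemmas \ref{lem6.1} and \ref{lem6.3}. \qed

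\medskip
\noindent{\it Proof of Theorem \ref{thm2}.} Take a subsequence along which the lower limit is attained and $f_\eps$ converges weakly in $L^2$ to some $f$. By \eqref{weakconv}, $\int\xi f\,dv=W$. By \eqref{flux} and Lemma \ref{lem2.1}, $\cI(f)\ge\cS(W)$. Theorem \ref{thm1}(i) now gives the lower bound.

Suppose that $\cS(W)<\infty$. Along a minimizing sequence in \eqref{S}, $(\Sigma,j)$ is bounded in $L^2$, and $|m|(\Omega)=2m_-(\Omega)$ is bounded. The constraints are preserved under weak and vague limits, and the cost is lower semicontinuous. So there is a minimizer $(\Sigma,j,m)$. Let $g\in\cH$ be the function given by Lemma \ref{lem2.1} for $(W,\Sigma,j)$. Then $\cI(Mg)=\cS(W)$, and Theorem \ref{thm1}(ii) applies. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm3}.} Let
\[
\cN_0(\Sigma_1,j_1)=\int_\Omega\Big\{\frac{|\Sigma_1|^2}{8\mu\theta}+\frac{|j_1|^2}{4\kappa\theta^2}\Big\}.
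\]

(i) The competitors in \eqref{S} are the triples $(\Sigma+\Sigma_1,j+j_1,m)$ with
\begin{equation}\label{comp}
\dv\Sigma_1=0,\qquad\dv(\Sigma_1u+j_1)=m .
\end{equation}
These equations contain no time derivative. We may therefore test them with $\psi$ and $\lambda$, by inserting a cutoff in time and then removing it. This gives
\[
\int_\Omega(\Sigma_1:\Pi+j_1\cdot\nabla_x\lambda)=-\int_\Omega\lambda\,dm .
\]
Expanding the squares in \eqref{LL} and using \eqref{optimal}, we find that the cost of the competitor is
\begin{equation}\label{expand}
\cN(\Sigma,j)+\cN_0(\Sigma_1,j_1)+\int_\Omega\frac{dm_-}\theta-\int_\Omega\lambda\,dm .
\end{equation}
Restricting to $m=0$ shows that $\cS_{LL}(W)=\cN(\Sigma,j)$.

Assume \eqref{threshold}, and let $\bar\lambda(t)=\max_y\lambda(t,y)$. For every $m\in\mathcal M_0$,
\[
\int_\Omega\lambda\,dm=\int_\Omega(\lambda-\bar\lambda)\,dm\le\int_\Omega(\bar\lambda-\lambda)\,dm_-\le\int_\Omega\frac{dm_-}\theta .
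\]
By \eqref{expand}, $\cS(W)=\cS_{LL}(W)$.

Assume now that \eqref{threshold} fails at $(t_0,x_0,y_0)$. By continuity we may take $0<t_0<T$. Let
\[
m_0(t,x)=\eta(t-t_0,x-y_0)-\eta(t-t_0,x-x_0),
\]
where $\eta\ge0$ is a nonzero smooth function supported near the origin. If its support is small enough, then $\int_\Omega\lambda m_0>\int_\Omega(m_0)_-/\theta$. Choose a smooth $j_0$ with $\dv j_0=m_0$, and take $(\Sigma_1,j_1,m)=\delta(0,j_0,m_0)$. For small $\delta>0$, the cost \eqref{expand} is strictly less than $\cN(\Sigma,j)$.

(ii) Fix a smooth nonzero $m_0\in\mathcal M_0$ with compact support in $\Omega$. The left side of \eqref{macro} is a symmetrizable hyperbolic operator in $W$ with smooth coefficients. Let $W_\Lambda$ be the smooth solution with zero initial data and
\[
\Sigma=-\mu D(u),\qquad j=-\kappa\nabla_x\theta,\qquad m=\Lambda m_0 .
\]
Then $\cS(W_\Lambda)\le\Lambda\int_\Omega(m_0)_-/\theta$. On the other hand, $\cS_{LL}(W_\Lambda)$ is the infimum of $\cN_0(\Sigma_1,j_1)$ subject to \eqref{comp} with right side $-\Lambda m_0$. By homogeneity it equals $c\Lambda^2$. The constant $c$ is finite because $m_0$ is a divergence. It is positive because testing the constraint with $m_0$ gives
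\[
\Lambda\int_\Omega m_0^2=\int_\Omega(\Sigma_1u+j_1)\cdot\nabla_xm_0\le C\,\cN_0(\Sigma_1,j_1)^{1/2}.
\]
This completes the proof. \qed

\end{document}
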